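\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FQ}{{\rm FQ}}
\newcommand{\NV}{{\rm NV}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Spectroscopy of a flux qubit coupled to diamond NV$^-$ centers at arbitrary driving power: master equations with a steady-state error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superconducting flux qubit coupled to NV$^-$ centers in diamond combines a processor with a memory, and it is characterized by spectroscopy. The power broadening of its spectrum has been described by a master equation with two damped modes. However, that equation was postulated, and its parameters were fitted at weak driving. Existing error bounds for such replacements either grow with time or require weak coupling. Here we derive the parameters in closed form, and we construct an explicit sequence of master equations with $M$ modes. We prove that they reproduce the qubit state for $N$ disordered spin-1 centers with error $O(N^{-1/2}+Mq^M)$, where $q<1$. The bound holds at any coupling strength. Its constant is large, but it is independent of time and of the power, frequency and shape of the drive. It therefore covers the whole power-broadened steady-state spectrum.
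\end{abstract}

\section{Introduction}

Superconducting qubits are easy to control, and electron spins in solids keep their coherence for a long time. A flux qubit can be coupled directly to an ensemble of nitrogen-vacancy (NV$^-$) centers, so that one device has both properties \cite{marcos}. Strong coupling and storage of quantum states have been demonstrated with about $10^7$ centers \cite{zhu11,saito}.

At zero magnetic field, the spectrum of this device has two broad peaks and a narrow one between them. Zhu \emph{et al.}\ attributed the narrow peak to a collective dark state \cite{zhu14}. Their many harmonic oscillator model (MHOM) contains the disorder of every center, but it treats the qubit as linear and so has no power broadening. Cai \emph{et al.}\ \cite{cai} kept the qubit as a two-level system and replaced the ensemble by a bright mode and a dark mode, with damping in place of the disorder \cite{diniz}. This master equation (ME) agreed with the measured broadening. Its parameters, however, came from fits to MHOM spectra, and it was not shown that the ME approximates the strongly driven spin ensemble.

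The general theory of such replacements has since advanced. Damped modes reproduce a Gaussian environment exactly if they have the same correlation function \cite{garraway,tamascelli}. There are convergence guarantees on finite time intervals \cite{trivedi}. Under a feasibility condition, ${\rm polylog}(t/\epsilon)$ coupled Lindblad modes give accuracy $\epsilon$ up to time $t$ \cite{coupled}. For many spectral densities, the correlation function itself can be represented with a number of exponentials independent of $t$ \cite{longtime}. But the bounds that convert an error in this function into an error in the state grow with $t$ \cite{mascherpa,liulu,unified}, so they say nothing about a steady-state spectrum. The time-uniform bounds of \cite{merkli,ikeuchi} require weak coupling to a bath with short memory, which is the opposite of the present regime. Wolff, Malz and Trivedi characterized the dissipators that cause relaxation under every drive \cite{wolff}. Their theorem is for finite dimension, and its rates decrease rapidly with the dimension.

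In this paper, we prove that a decaying qubit coupled to damped modes forgets its initial state at a rate independent of both the drive and the number of modes. From this we obtain an error bound that is uniform in time at arbitrary coupling, which to our knowledge has not been available. It applies to the three-level spins themselves. We also calculate the correlation function of the NV$^-$ ensemble exactly. This gives formulas for the parameters fitted in \cite{cai}, and shows that $O(\log(1/\epsilon))$ modes suffice for all times and all driving powers.

Section 2 defines the microscopic model. Section 3 gives the master equations, their parameters and the error bound, and section 4 summarizes. All proofs are in the Appendix.

\section{Hamiltonian}

We use the model of \cite{zhu14,cai,matsuzaki} with the rotating wave approximation for the coupling, but we replace neither the qubit nor the spins by oscillators. Each center has a ground state $|0\rangle$, a bright state $|B\rangle$ and a dark state $|D\rangle$. We set $\hbar=1$ and work in the frame rotating at the central zero-field splitting $\omega_\NV$:
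\begin{gather}
H=H_\FQ(t)+\sum_{k=1}^N h_k+\frac{g}{\sqrt N}\sum_{k=1}^N\big(\sigma_+|0\rangle_k\langle B|+{\rm h.c.}\big),\\
h_k=\begin{pmatrix}\Delta_k-E_{1,k}&B_k+iE_{2,k}\\ B_k-iE_{2,k}&\Delta_k+E_{1,k}\end{pmatrix}
\quad\text{on }\{|B\rangle_k,|D\rangle_k\}.
\end{gather}
The qubit Hamiltonian $H_\FQ(t)$ is any piecewise continuous Hermitian $2\times2$ matrix. For spectroscopy with amplitude $\lambda$ and frequency $\omega$ it is
\begin{equation}\label{cw}
H_\FQ(t)=(\omega_\FQ-\omega_\NV)\sigma_+\sigma_-+\frac\lambda2\big(\sigma_+e^{-i(\omega-\omega_\NV)t}+{\rm h.c.}\big).
\end{equation}
With $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$, the state obeys
\begin{equation}\label{spin}
\dot\rho=-i[H,\rho]+2\Gamma_\FQ\mathcal D[\sigma_-]\rho+2\Gamma_\NV\sum_k\big(\mathcal D[|0\rangle_k\langle B|]+\mathcal D[|0\rangle_k\langle D|]\big)\rho .
\end{equation}
We call this the spin model. The centers start in $|0\rangle$ and the qubit starts in any state. We assume that
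\begin{equation}
\gamma_0=\min(\Gamma_\FQ,\Gamma_\NV)>0 .
\end{equation}

The disorder is independent from center to center and is distributed as in \cite{matsuzaki}. The shift $\Delta$ of the zero-field splitting and the strains $E_1,E_2$ are centered Lorentzians with half widths $w_D,w_1,w_2$. The Zeeman term $B$ is a centered Lorentzian of half width $w_3$ plus a hyperfine shift $mA$, with $m$ uniform on $\{-1,0,1\}$. These variables are independent, and $w_1,w_2,w_3>0$. We write $\E$ for the disorder average and put $\gamma=\Gamma_\NV+w_D$.

\section{Main results}

\subsection{Damped mode model (DMM)}

We replace the ensemble by a finite column $a$ of bosonic modes, initially in the vacuum:
\begin{equation}\label{dmm}
\dot\rho=-i\big[H_\FQ(t)+a^\dagger h a+\sigma_+v^\dagger a+\sigma_-a^\dagger v,\rho\big]+2\Gamma_\FQ\mathcal D[\sigma_-]\rho+\sum_j\mathcal D[(La)_j]\rho .
\end{equation}
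Here $h$ and $L\ge0$ are Hermitian matrices, which we combine into $Z=ih+L^2/2$. We call Eq.~(\ref{dmm}) a damped mode model (DMM) if
\begin{equation}
\|v\|\le g,\qquad Z+Z^\dagger\ge2\gamma_0 .
\end{equation}
Its correlation function, or kernel, is $v^\dagger e^{-Zt}v$ for $t\geq0$. The ME of \cite{cai} is the case
\begin{equation}\label{me}
Z=\begin{pmatrix}\Gamma_b&iJ\\ iJ&\Gamma_d\end{pmatrix},\qquad v=\begin{pmatrix}g\\0\end{pmatrix}.
\end{equation}

\subsection{Kernel of the NV$^-$ ensemble}

The kernel of a given sample is
\begin{equation}\label{KN}
K_N(t)=\frac{g^2}{N}\,e^{-\Gamma_\NV t}\sum_k\langle B|e^{-ih_kt}|B\rangle .
\end{equation}
Its average $K=\E K_N$ is exactly (Appendix \ref{akernel})
\begin{equation}\label{K}
K(t)=g^2e^{-\gamma t}\av{(1-\kappa t)e^{-\kappa t}},\qquad \kappa=\sum_{i=1}^3w_i|\nu_i|-imA\nu_3 ,
\end{equation}
where $\av{\cdot}$ is the uniform average over unit vectors $\boldsymbol\nu$ and over $m$. For real $\kappa$, the function $(1-\kappa t)e^{-\kappa t}$ is the decaying part of the Lorentzian Kubo--Toyabe function of zero-field spin relaxation \cite{kubo}. Although the disorder has unbounded tails, $\kappa$ ranges over a compact subset of the open right half plane. This is why few modes are needed.

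\subsection{Determination of parameters}

\subsubsection{Two modes}

The Laplace transform of $K$ vanishes at $-\gamma$, and this zero is the origin of the narrow peak. We require the ME to have the same zero, and the same $K(0)$, $K'(0)$ and $K''(0)$. The unique solution is
\begin{equation}\label{par}
\begin{gathered}
\Gamma_d=\Gamma_\NV+w_D,\qquad \Gamma_b=\Gamma_d+w_1+w_2+w_3,\\
J^2=\Big(2-\frac4\pi\Big)(w_1w_2+w_2w_3+w_3w_1)+\frac23A^2 .
\end{gathered}
\end{equation}

For one kind of disorder, two modes give the kernel exactly. Let $(E_1,E_2,B)$ be an isotropic Lorentzian, with characteristic function $e^{-w|\mathbf k|}$, shifted by $\pm A_0$ along $B$. Then $K$ is the kernel of Eq.~(\ref{me}) with
\begin{equation}\label{iso}
\Gamma_d=\gamma,\qquad\Gamma_b=\gamma+2w,\qquad J^2=w^2+A_0^2 .
\end{equation}
Both statements are derived in Appendix \ref{akernel}.

\subsubsection{Any number of modes}

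For the disorder of section 2, the ME is an approximation, and we improve on it as follows. Choose any $\alpha>0$ and define
\begin{equation}\label{sj}
u=\frac{\kappa-\alpha}{\kappa+\alpha},\qquad s_j=\av{u^j+\tfrac j2(1-u^2)u^{j-1}},\qquad \eta_M=2\sum_{j\ge M}|s_j| .
\end{equation}
Since $q=\max|u|<1$ and $|s_j|\le(j+1)q^{j-1}$, we have $\eta_M=O(Mq^M)$. Take $M$ modes in cascade,
\begin{equation}\label{chain}
Z_{jj}=\gamma+\alpha,\qquad Z_{jl}=2\alpha\ \ (j>l),\qquad Z_{jl}=0\ \ (j<l),
\end{equation}
with real couplings determined by the polynomial factorization
\begin{equation}\label{fejer}
\Big|\sum_{j=0}^{M-1}v_je^{ij\theta}\Big|^2=g^2\Big(1+\frac{2}{1+\eta_M}\sum_{j=1}^{M-1}s_j\cos j\theta\Big).
\end{equation}
In Appendix \ref{achain} we show that these couplings exist, that the result is a DMM, and that its kernel satisfies
\begin{equation}\label{KM}
|K^{(M)}(t)-K(t)|\le3\eta_M\,g^2e^{-\gamma t}.
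\end{equation}
Realizing a nonnegative rational spectrum by coupled damped modes is a known idea \cite{coupled,vadimov}. Here the positivity is proved for every $M$, and no optimization is needed.

\subsection{Reproducing the spectrum of the spin model}

We now state the central result. Let $\rho_\FQ$ denote the reduced state of the qubit and $\|\cdot\|_1$ the trace norm.

\medskip\noindent\textbf{Theorem.} \emph{There is a constant $C$, depending only on $g/\gamma_0$, with the following property. Take any $N$, any matrices $h_k$, and any DMM, with kernel $\widetilde K$. Give the two models the same $H_\FQ(t)$ and the same initial qubit state. Then for all $t\ge0$,}
\begin{equation}\label{main}
\big\|\rho^{\rm spin}_\FQ(t)-\rho^{\rm DMM}_\FQ(t)\big\|_1\le C\Big(\frac1{\sqrt N}+\frac1{\gamma_0}\int_0^\infty|K_N(s)-\widetilde K(s)|\,ds\Big).
\end{equation}

The proof is in Appendices \ref{anumber}--\ref{aproof}. Its main step concerns the radiation that the device emits. The modes obey linear equations with the source $\sigma_-(t)$, and the same $\sigma_-(t)$ appears in the emission of the qubit. A suitable combination of the emitted fields cancels the qubit exactly, whatever the drive is, and reveals the initial state of the modes. Two initial states cannot remain perfectly distinguishable when the environment detects their coherence, a principle familiar from quantum error correction \cite{kl}. A quantitative form of this shows that old errors are forgotten and do not accumulate.

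The $N$ terms of Eq.~(\ref{KN}) are independent and bounded, so
$\E|K_N(t)-K(t)|\le g^2e^{-\gamma_0t}/\sqrt N$.
For the $M$-mode model, Eqs.~(\ref{KM}) and (\ref{main}) then give
\begin{equation}\label{final}
\E\,\sup_{H_\FQ}\,\sup_{t\ge0}\big\|\rho^{\rm spin}_\FQ(t)-\rho^{(M)}_\FQ(t)\big\|_1\le C\Big(1+\frac{g^2}{\gamma_0^2}\Big)\Big(\frac1{\sqrt N}+3\eta_M\Big).
\end{equation}
Under the drive (\ref{cw}), the excited population of the qubit tends to a limit $P(\omega,\lambda)$ in each model (Appendix \ref{aproof}). Hence
\begin{equation}\label{spec}
\E\,\sup_{\omega,\lambda}\big|P^{\rm spin}(\omega,\lambda)-P^{(M)}(\omega,\lambda)\big|=O\big(N^{-1/2}+Mq^M\big).
\end{equation}
Thus one set of $O(\log(1/\epsilon))$ modes gives the large-$N$ spectrum to accuracy $\epsilon$ at every power. For the isotropic disorder of Eq.~(\ref{iso}), the same argument shows that the two-mode ME has error $O(N^{-1/2})$, so that it is exact for a large ensemble.

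Our explicit $C$ is exponential in a power of $g/\gamma_0$. The theorem therefore establishes the rate of convergence and its independence of time and power. It does not give a useful numerical error bar for the present device, where $g/\gamma_0\simeq40$.

\subsection{Comparison with the fitted parameters}

Ref.~\cite{matsuzaki} reports, in units of $2\pi\times$MHz, the values $\Gamma_\NV=0.44$ and $A=2.3$, and full widths that correspond to $w_1=w_2=2.2$, $w_3=1.55$ and $w_D=0.04$. Substituting these in Eq.~(\ref{par}), with no further adjustment, gives the following.
\begin{center}
\begin{tabular}{lcccc}
\hline
($2\pi\times$MHz)&$\Gamma_d$&$\Gamma_b$&$\Gamma_b-\Gamma_d$&$J$\\\hline
Eq.~(\ref{par})&0.48&6.43&5.95&3.46\\
Fitted in \cite{cai}&0.493&6.433&5.94&3.46\\\hline
\end{tabular}
\end{center}
The second row is the set with which Cai \emph{et al.}\ reproduced their measured power broadening. Their appendix quotes the same strain and field widths, but $\Gamma_\NV=0.2$ and $w_D=0.1$. With those values our $\Gamma_d$ and $\Gamma_b$ are both lower by $0.18$, and the last two columns are unchanged.

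For this device, $\kappa$ lies in the rectangle $1.55\le{\rm Re}\,\kappa\le3.48$, $|{\rm Im}\,\kappa|\le2.3$. The sets $|u|\le{\rm const}<1$ are discs, so it is enough to check the corners. The choice $\alpha=3$ gives $q<0.54$.

\section{Conclusion}

We have derived few-mode master equations for a driven flux qubit from the microscopic model of a disordered spin-1 ensemble. The parameters of the two-mode equation follow from the disorder widths in closed form, and they agree with the earlier fit. Our $M$-mode equations converge exponentially in $M$, uniformly in time and in the drive, and the error from treating the spins as oscillators is $O(N^{-1/2})$. As in the earlier models, we assumed zero temperature, noninteracting centers, and homogeneous linewidths due to energy decay. It remains open to include pure dephasing and to reduce $C$ to a practical size.

\section{Appendix}

\subsection{Kernel and two-mode parameters}\label{akernel}

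Let $\mathbf R=(E_1,E_2,B)$ and $R=|\mathbf R|$. Then
\[
\langle B|e^{-ih_kt}|B\rangle=e^{-i\Delta t}\Big(\cos Rt+i\frac{E_1}{R}\sin Rt\Big).
\]
The second term is odd in $E_1$ and averages to zero, and $\E e^{-i\Delta t}=e^{-w_Dt}$. The average of $te^{it\mathbf R\cdot\boldsymbol\nu}$ over the unit sphere is $\sin(Rt)/R$. At fixed $m$ and $\boldsymbol\nu$, the Lorentzian average of $e^{it\mathbf R\cdot\boldsymbol\nu}$ is $e^{-\kappa t}$. Therefore
\begin{equation}\label{cos}
\E\cos Rt=\frac{d}{dt}\av{te^{-\kappa t}}=\av{(1-\kappa t)e^{-\kappa t}}=\av{\partial_\kappa(\kappa e^{-\kappa t})},
\end{equation}
which proves Eq.~(\ref{K}).

With the Laplace variable $s$ and $p=s+\gamma$, the transform of $K/g^2$ is
\[
\av{p/(p+\kappa)^2}=p^{-1}-2\av{\kappa}p^{-2}+3\av{\kappa^2}p^{-3}+\cdots .
\]
For the ME it is $[s+\Gamma_b+J^2/(s+\Gamma_d)]^{-1}$. The zeros coincide if $\Gamma_d=\gamma$, and the ME transform is then
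\[
p^{-1}-(\Gamma_b-\Gamma_d)p^{-2}+[(\Gamma_b-\Gamma_d)^2-J^2]p^{-3}+\cdots .
\]
So $\Gamma_b-\Gamma_d=2\av{\kappa}$ and $J^2=4\av{\kappa}^2-3\av{\kappa^2}$. The averages of $|\nu_i|$, $\nu_i^2$, $|\nu_i\nu_j|$ $(i\ne j)$ and $m^2$ are $1/2$, $1/3$, $2/(3\pi)$ and $2/3$. These give Eq.~(\ref{par}).

In the isotropic case the same derivation applies with $\kappa=w\mp iA_0\nu_3$. Since $\nu_3$ is uniform on $[-1,1]$, the transform is
\[
\frac{p}{(p+w)^2+A_0^2}=\frac{1}{p+2w+(w^2+A_0^2)/p},
\]
which proves Eq.~(\ref{iso}).

\subsection{Construction of the $M$-mode model}\label{achain}

The Laguerre functions $\ell_j(t)=e^{-\alpha t}L_j(2\alpha t)$ satisfy $|\ell_j|\le1$, and their generating function \cite{szego} gives
\begin{equation}\label{gen}
\exp\Big(-\alpha t\frac{1+u}{1-u}\Big)=\sum_{j\ge0}\varphi_j(t)u^j,\qquad\varphi_0=\ell_0,\quad\varphi_j=\ell_j-\ell_{j-1}.
\end{equation}
The left side is $e^{-\kappa t}$. Since $\kappa\partial_\kappa u=(1-u^2)/2$, we have $s_j=\av{\partial_\kappa(\kappa u^j)}$ and $s_0=1$. Equation (\ref{cos}) becomes $\E\cos Rt=\sum_js_j\varphi_j(t)$.

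Next we prove positivity. The Laplace transform of Eq.~(\ref{cos}) is
\[
\E\,{\rm Re}\,(p+iR)^{-1}=\av{\partial_\kappa[\kappa(p+\kappa)^{-1}]},\qquad p>0 .
\]
Differentiating at $p=\alpha$ extends this identity to all powers of $(\alpha+\kappa)^{-1}$, and $u^j$ is a real polynomial in that quantity. Hence $s_j=\E\cos j\Theta$, where $e^{i\Theta}=(iR-\alpha)/(iR+\alpha)$. The absolutely convergent series $1+2\sum_{j\ge1}s_j\cos j\theta$ is therefore $2\pi$ times the probability density of $\pm\Theta$, and it is nonnegative. Dropping the terms $j\ge M$ changes it by at most $\eta_M$, so the right side of Eq.~(\ref{fejer}) is nonnegative. By the Fej\'er--Riesz theorem, every nonnegative cosine polynomial is the squared modulus of a real polynomial in $e^{i\theta}$ of the same degree \cite{szego}. Thus $v$ exists, and $\|v\|=g$.

The matrix $Z+Z^\dagger-2\gamma$ has all entries equal to $2\alpha$ and is positive semidefinite, so we have a DMM. With the nilpotent shift $S_{j+1,j}=1$, we can write $Z=\gamma+\alpha(1+S)(1-S)^{-1}$. Equation (\ref{gen}) gives $K^{(M)}=e^{-\gamma t}\sum_{j<M}\varphi_j\,v^\dagger S^jv$. By Eq.~(\ref{fejer}), $v^\dagger S^jv=g^2s_j/(1+\eta_M)$ for $1\le j<M$. It follows that
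\[
K^{(M)}-K=\frac{g^2e^{-\gamma t}}{1+\eta_M}\Big(\eta_M\varphi_0-\sum_{j\ge M}s_j\varphi_j-\eta_M\E\cos Rt\Big).
\]
Each of the three terms is at most $\eta_M$ in modulus, which proves Eq.~(\ref{KM}).

\subsection{Number of excitations}\label{anumber}

In this and the next two subsections we consider an arbitrary DMM, with generator $\mathcal L$ and propagator $\Phi(t,t')$. Let $\hat n=a^\dagger a$ count the quanta in the modes. For $z\ge2$ define
\[
W=z^{\hat n},\qquad\|Y\|_W=\|W^{1/2}YW^{1/2}\|_1 .
\]
The drive, the qubit decay and $a^\dagger ha$ do not change $W$, so
\[
W^{-1/2}\mathcal L^\dagger(W)W^{-1/2}=i(z^{1/2}-z^{-1/2})(\sigma_+v^\dagger a-\sigma_-a^\dagger v)-(1-z^{-1})\,a^\dagger L^2a .
\]
The last term is at most $-\gamma_0\hat n$. In any state, the first is at most $2g\sqrt{z\langle\hat n\rangle}\le\gamma_0\langle\hat n\rangle/2+2zg^2/\gamma_0$. Put $n_*=4zg^2/\gamma_0^2$ and $C_z=(n_*+1)z^{n_*+1}$. Then
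\begin{equation}\label{drift}
\mathcal L^\dagger(W)\le\frac{\gamma_0}2(n_*-\hat n)W\le\frac{\gamma_0}2(C_z-W).
\end{equation}
This also holds with a cutoff on $\hat n$, which justifies integrating it. We obtain $\Phi^\dagger(W)\le C_zW$ for every time interval. The trace-norm bound of a completely positive map is the norm of its adjoint applied to the identity. Applying this to $Y\mapsto W^{1/2}\Phi(W^{-1/2}YW^{-1/2})W^{1/2}$, we find for every $Y$
\begin{equation}\label{Wb}
\|\Phi(t,t')Y\|_W\le C_z\|Y\|_W .
\end{equation}

\subsection{Contraction below a cutoff}\label{acontract}

Let $\mathcal H_n$ be the space of the modes with $\hat n\le n$. Put $T=1/\gamma_0$, $\mu=1+g/\gamma_0$ and $c=(6\mu)^8$. We prove that every traceless Hermitian $Y$ supported on $\mathbb C^2\otimes\mathcal H_n$ satisfies
\begin{equation}\label{contr}
\|\Phi(t_0+T,t_0)Y\|_1\le\big(1-c^{-(n+1)}\big)\|Y\|_1 .
\end{equation}
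We set $t_0=0$ and write $\Gamma=\Gamma_\FQ$. By the spectral decomposition and convexity, it suffices to take $Y=|\psi_1\rangle\langle\psi_1|-|\psi_2\rangle\langle\psi_2|$ with orthonormal $\psi_1,\psi_2$. Write $\|\Phi Y\|_1=2(1-\varepsilon)$. We need a lower bound on $\varepsilon$.

\subsubsection{Output fields}

We use the input--output dilation of Eq.~(\ref{dmm}) \cite{gardiner}, and split the qubit decay equally between two lines $r=1,2$:
\begin{equation}\label{io}
\dot a=-Za-iv\sigma_--La_{\rm in},\qquad a_{\rm out}=a_{\rm in}+La,\qquad c^{(r)}_{\rm out}=c^{(r)}_{\rm in}+\sqrt\Gamma\sigma_- .
\end{equation}
The outputs have free-field commutators, and the outputs on $[0,T]$ commute with the system operators at time $T$. The Heisenberg-picture states are $\Psi_i=\psi_i\otimes{\rm vac}$.

Let $\Pi$ be the system projector at time $T$ that best distinguishes the two states, so that $\|\Pi\Psi_1\|^2+\|(1-\Pi)\Psi_2\|^2=\varepsilon$. Any output operator $\Omega$ commutes with $\Pi$. Inserting $\Pi+(1-\Pi)$ gives
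\begin{equation}\label{test}
|\langle\Psi_1|\Omega|\Psi_2\rangle|\le\sqrt{2\varepsilon}\,\max\big(\|\Omega\Psi_2\|,\|\Omega^\dagger\Psi_1\|\big).
\end{equation}
We construct an $\Omega$ for which the left side is large.

\subsubsection{Reconstruction of the modes}

Define $\mathcal O_t=\int_0^te^{-Z^\dagger s}L^2e^{-Zs}ds=1-e^{-Z^\dagger t}e^{-Zt}$. Then $0\le\mathcal O_t\le1$ and $\mathcal O_T\ge1-e^{-2}$. Consider the column of output operators
\begin{equation}
F=\mathcal O_T^{-1}\int_0^Te^{-Z^\dagger t}\Big(La_{\rm out}(t)+\frac{i}{\sqrt\Gamma}\,\mathcal O_{T-t}\,v\,c^{(1)}_{\rm out}(t)\Big)dt .
\end{equation}
Insert the solution of the first equation in (\ref{io}). The source $\sigma_-$ contributes $-i\int_0^Te^{-Z^\dagger t}\mathcal O_{T-t}v\,\sigma_-(t)dt$ to the first term of the integral, and the second term cancels it. Hence, for every drive,
\begin{equation}\label{F}
F=a(0)+\big(\text{a linear combination of the annihilators }a_{\rm in}\text{ and }c^{(1)}_{\rm in}\big).
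\end{equation}
The output commutators show that the matrix $G_{ij}=[F_i,F_j^\dagger]$ obeys
\[
1\le\mathcal O_T^{-1}\le G\le\frac1{1-e^{-2}}+\frac{g^2}{2\gamma_0\Gamma(1-e^{-2})^2}\le2\mu^2 .
\]
The operators $\tilde F=G^{-1/2}F$ are canonical modes.

For an operator $y$ on $\mathcal H_n$, let $\Lambda(y)$ be the reduction of $y\otimes|{\rm vac}\rangle\langle{\rm vac}|$ to the modes $\tilde F$. By Eq.~(\ref{F}), $\Lambda(y)$ has at most $n$ quanta, and its normally ordered moments are those of $G^{-1/2}a$ in $y$. To invert $\Lambda$, put $\mathcal J(y)=\sum_ja_jya_j^\dagger$. For occupation numbers $\mathbf i,\mathbf j$ we have
$\langle\mathbf i|e^{\mathcal J}(y)|\mathbf j\rangle=\Tr(a^{\dagger\mathbf j}a^{\mathbf i}y)/\sqrt{\mathbf i!\,\mathbf j!}$.
The relation between the moments therefore reads
\[
e^{\mathcal J}(\Lambda(y))=\hat G^{-1/2}\,e^{\mathcal J}(y)\,\hat G^{-1/2},\qquad\hat G=\bigoplus_{l\le n}G^{\otimes l}.
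\]
The map $\mathcal J^l/l!$ is completely positive, and its adjoint takes $1$ to $\binom{\hat n}{l}$. So $e^{\pm\mathcal J}$ has norm at most $2^n$, and
\[
\|y\|_1\le\beta\|\Lambda(y)\|_1,\qquad\beta=(8\mu^2)^n .
\]
This does not depend on the number of modes. By duality, for each $O$ on $\mathcal H_n$ with $\|O\|\le1$ there is an operator $V$ of the modes $\tilde F$ such that
\begin{equation}\label{V}
\|V\|\le\beta,\qquad\Tr\big[V(y\otimes|{\rm vac}\rangle\langle{\rm vac}|)\big]=\Tr(Oy)\quad\text{for all }y\text{ on }\mathcal H_n .
\end{equation}
$V$ is an output operator. By Eq.~(\ref{F}), it acts trivially on the initial qubit and on the input of line 2.

\subsubsection{Reconstruction of the qubit}

We use line 2 during a short time $\delta\le T$, defined by
\[
\delta=\xi^2/\Gamma,\qquad\xi=\big[24\beta\mu\sqrt{2(n+1)}\big]^{-1}.
\]
Let $U_t$ be the propagator of $H_\FQ$ alone, and write $U_t^\dagger\sigma_zU_t=\mathbf r_t\cdot\boldsymbol\sigma$. The $3\times3$ matrix $\delta^{-1}\int_0^\delta\mathbf r_t\mathbf r_t^{\rm T}dt$ is positive with unit trace. It therefore has orthonormal eigenvectors $\mathbf e_1,\mathbf e_2$ with eigenvalues at most $1/2$. For either of them, say $\mathbf e$ with eigenvalue $\zeta$, put
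\[
X_t=(1-\zeta)^{-1}\,U_t\,[\mathbf e-(\mathbf e\cdot\mathbf r_t)\mathbf r_t]\cdot\boldsymbol\sigma\,U_t^\dagger .
\]
This has no $\sigma_z$ component, so $X_t=f_t\sigma_-+f_t^*\sigma_+$ with $|f_t|=\|X_t\|\le2$. Moreover, $\delta^{-1}\int_0^\delta U_t^\dagger X_tU_t\,dt=\mathbf e\cdot\boldsymbol\sigma$. Define the output quadrature
\begin{equation}\label{Q}
Q=\frac{1}{\delta\sqrt\Gamma}\int_0^\delta\big(f_tc^{(2)}_{\rm out}(t)+{\rm h.c.}\big)dt=Q_{\rm in}+\frac1\delta\int_0^\delta\mathcal U_t^\dagger X_t\,\mathcal U_t\,dt ,
\end{equation}
where $\mathcal U_t$ is the full unitary evolution and $Q_{\rm in}$ is the same quadrature of the input. Since $\|Q_{\rm in}\Psi_i\|\le2/\xi$, we have $\|Q\Psi_i\|\le4/\xi$.

We compare the last term of Eq.~(\ref{Q}) with $\mathbf e\cdot\boldsymbol\sigma$. Let $\mathcal U'_t$ be the evolution with $v=0$, and let $\mathcal U''_t$ be the evolution with the qubit decay also removed. Take a unit vector $\Psi$ in $\mathbb C^2\otimes\mathcal H_n\otimes{\rm vac}$. Under $\mathcal U'_t$ the modes keep at most $n$ quanta, so Duhamel's formula gives $\|(\mathcal U_t-\mathcal U'_t)\Psi\|\le g\sqrt{n+1}\,t$. The overlap of $\mathcal U'_t\Psi$ with $\mathcal U''_t\Psi$ involves only the no-jump propagator of the qubit, which differs from $U_t$ by at most $\Gamma t$. So $\|(\mathcal U'_t-\mathcal U''_t)\Psi\|\le\sqrt{2\Gamma t}$. For $t\le\delta$, the sum of the two bounds is at most $\xi\mu\sqrt{2(n+1)}=1/(24\beta)$. Applying this to $\Psi_2$ and to $U_t^\dagger X_tU_t\Psi_2$, we get
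\begin{equation}\label{err}
\big\|(\mathcal U_t^\dagger X_t\,\mathcal U_t-U_t^\dagger X_tU_t)\Psi_2\big\|\le\frac{2\|X_t\|}{24\beta}\le\frac1{6\beta}.
\end{equation}

\subsubsection{Lower bound on $\varepsilon$}

For a qubit operator $X$, put $y_X=\Tr_\FQ(X|\psi_2\rangle\langle\psi_1|)$. We claim that $\|y_X\|_1\ge1/3$ for at least one $X\in\{1,\mathbf e_1\cdot\boldsymbol\sigma,\mathbf e_2\cdot\boldsymbol\sigma\}$. Quantize the qubit along $\mathbf e_1\times\mathbf e_2$, and let $x_\pm$ and $x'_\pm$ be the norms of the two components of $\psi_2$ and of $\psi_1$. The four blocks of $|\psi_2\rangle\langle\psi_1|$ have trace norms $x_\pm x'_\pm$ and $x_\pm x'_\mp$. The diagonal blocks add up to $y_1$, and the off-diagonal blocks are $(y_{\mathbf e_1\cdot\boldsymbol\sigma}\pm iy_{\mathbf e_2\cdot\boldsymbol\sigma})/2$. Thus
\[
\sum_X\|y_X\|_1\ge|x_+x'_+-x_-x'_-|+(x_+x'_-+x_-x'_+)\ge1,
\]
because the squares of the two terms add up to $1$. This proves the claim.

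For this $X$, choose $O$ with $\|O\|\le1$ and $\Tr(Oy_X)\ge1/3$, and take $V$ from Eq.~(\ref{V}). Then $\langle\Psi_1|VX|\Psi_2\rangle\ge1/3$.

If $X=1$, Eq.~(\ref{test}) with $\Omega=V$ gives $\varepsilon\ge1/(18\beta^2)$. Otherwise take $\Omega=VQ$, whose factors commute because they belong to different output lines. The input of line 2 is in the vacuum and $V$ does not act on it, so $\langle\Psi_1|VQ_{\rm in}|\Psi_2\rangle=0$. Equations (\ref{Q}) and (\ref{err}) give $|\langle\Psi_1|VQ|\Psi_2\rangle|\ge1/3-1/6$. Equation (\ref{test}) then gives $1/6\le4\beta\sqrt{2\varepsilon}/\xi$. In both cases,
\[
\frac1\varepsilon\le\frac{1152\beta^2}{\xi^2}=1152^2(n+1)\mu^2\beta^4\le1152^2\mu^2(2^{13}\mu^8)^n\le c^{n+1}.
\]
This proves Eq.~(\ref{contr}).

\subsection{Removing the cutoff}\label{aforget}

Fix $z=c^{10}$. Let $Y$ be traceless and Hermitian with $\|Y\|_W\le1$, and put $Y_k=\Phi(t_0+kT,t_0)Y$. By Eq.~(\ref{Wb}), $\|Y_k\|_W\le C_z$ for all $k$.

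Choose $n\ge0$, put $p=c^{-(n+1)}$, and let $\Pi_n$ project on $\hat n\le n$. Then
\[
\|Y_k-\Pi_nY_k\Pi_n\|_1\le2z^{-(n+1)/2}C_z=2p^5C_z .
\]
We make $\Pi_nY_k\Pi_n$ traceless by adding a multiple of the ground-state projector. The result is within $4p^5C_z$ of $Y_k$, and Eq.~(\ref{contr}) applies to it. Hence $\|Y_{k+1}\|_1\le(1-p)\|Y_k\|_1+8p^5C_z$, and by iteration
\[
\|Y_k\|_1\le e^{-kp}+8C_zp^4 .
\]
This holds for every $n$. For $k\ge1$ we choose $n$ so that $k^{-1/2}/c\le p\le k^{-1/2}$. The trace norm does not increase between the times $t_0+kT$. Therefore, for all traceless Hermitian $Y$,
\begin{equation}\label{forget}
\|\Phi(t_0+t,t_0)Y\|_1\le\phi(t)\|Y\|_W,\qquad\int_0^\infty\phi(t)\,dt\le\tau\equiv\frac{1+2c^2+14C_z}{\gamma_0}.
\end{equation}
Here $\phi=1$ for $t<T$, and $\phi=e^{-\sqrt k/c}+8C_z/k^2$ for $k=\lfloor t/T\rfloor\ge1$. The same $\phi$ serves for every DMM, every drive and every $t_0$.

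\subsection{Proof of the error bound}\label{aproof}

\subsubsection{From spins to oscillators}

Replace center $k$ by two modes $b_k,d_k$ with the same $h_k$, coupling and decay. This is a DMM with kernel $K_N$. The spin Hilbert space is the subspace in which $n_k=b_k^\dagger b_k+d_k^\dagger d_k\le1$ for all $k$. Let $\mathcal P$ be its projector. For a state $\rho$ of the spin model, the two generators differ only through double occupation:
\[
(\mathcal L-\mathcal L_{\rm spin})\rho=-i(\Xi\rho-\rho\,\Xi^\dagger),\qquad\Xi=\frac{g}{\sqrt N}\,\sigma_-\sum_kb_k^\dagger n_k\mathcal P .
\]
Since $\mathcal P\Xi=0$, this difference has zero trace against any function of $\hat n$. So Eq.~(\ref{drift}) also controls the spin model. Using it with $2z$ in place of $z$, we find that $\Tr(W\rho)$ and $\Tr(\hat nW\rho)$ are at most $C_{2z}$ at all times.

The terms of $\Xi$ have orthogonal ranges, because they doubly occupy different centers. Thus $\Xi^\dagger\Xi\le2g^2\hat n/N$. Also $W^{1/2}\Xi=\sqrt z\,\Xi W^{1/2}$. The Cauchy--Schwarz inequality gives
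\[
\|\Xi\rho\|_W\le g\sqrt{2z/N}\,\sqrt{\Tr(\hat nW\rho)\Tr(W\rho)}\le g\sqrt{2z/N}\,C_{2z}.
\]
Now use $\rho^{\rm spin}(t)-\rho(t)=\int_0^t\Phi(t,t')(\mathcal L_{\rm spin}-\mathcal L)\rho^{\rm spin}(t')\,dt'$. The source is traceless and Hermitian, so Eq.~(\ref{forget}) yields
\begin{equation}\label{b1}
\|\rho^{\rm spin}(t)-\rho(t)\|_1\le2g\tau C_{2z}\sqrt{2z/N}.
\end{equation}

\subsubsection{Changing the kernel}

Take two DMMs $(Z_0,v_0)$ and $(Z_1,v_1)$ with kernels $K_0$ and $K_1$. For $0\le x\le1$, the pair $Z_0\oplus Z_1$, $\sqrt{1-x}\,v_0\oplus\sqrt x\,v_1$ is again a DMM. Its kernel is $K_x=K_0+x\,\delta K$, where $\delta K=K_1-K_0$.

Without the coupling, $v^\dagger a(t)$ is a linear combination of annihilators acting on a vacuum, with correlation function $K_x$. By Wick's theorem, the Dyson series of the qubit state is a sum over pairings of times \cite{tamascelli,unified}. A pair $t_1>t_2$ acts in one of two ways. It multiplies by $\sigma_-$ from the left at $t_2$ and takes the commutator with $\sigma_+$ at $t_1$, with weight $-K_x(t_1-t_2)$, or it performs the Hermitian conjugate operation.

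The series is dominated by the exponential series of $4t\int_0^\infty(|K_0|+|K_1|)\,ds$, and it can be differentiated term by term in $x$. The derivative marks one pair. All other pairs, including those that straddle the marked times, sum to the propagator $\Phi_x$ of the qubit and modes together. Hence
\begin{gather*}
\partial_x\rho_{\FQ,x}(t)=-\int_0^tdt_1\int_0^{t_1}dt_2\,\Tr_{\rm modes}\Phi_x(t,t_1)Y(t_1,t_2),\\
Y(t_1,t_2)=\delta K(t_1-t_2)\big[\sigma_+,\Phi_x(t_1,t_2)\big(\sigma_-\rho_x(t_2)\big)\big]+{\rm h.c.}
\end{gather*}
The operator $Y$ is Hermitian, and it is traceless because it is a sum of commutators. Since $\sigma_\pm$ commute with $W$, Eq.~(\ref{Wb}) gives $\|Y\|_W\le4C_z^2|\delta K(t_1-t_2)|$. Applying Eq.~(\ref{forget}) and integrating over $x$, we obtain
\begin{equation}\label{b2}
\|\rho_{\FQ,1}(t)-\rho_{\FQ,0}(t)\|_1\le4C_z^2\tau\int_0^\infty|\delta K(s)|\,ds .
\end{equation}
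Equations (\ref{b1}) and (\ref{b2}), with $K_0=K_N$ and $K_1=\widetilde K$, prove the theorem with
\[
C=\max\big(2g\tau C_{2z}\sqrt{2z},\;4\gamma_0\tau C_z^2\big),
\]
which depends only on $g/\gamma_0$.

\subsubsection{Steady states}

In the frame of the drive (\ref{cw}), both generators are time independent, and a DMM remains a DMM. Applying Eq.~(\ref{forget}) to $\rho(s)-\rho(0)$ gives $\|\rho(t+s)-\rho(t)\|_1\le(C_z+1)\phi(t)$ for all $s\ge0$. So the DMM converges as $t\to\infty$.

For the spin model we use the criterion of \cite{wolff}: a finite-dimensional Lindblad equation is exponentially contractive for every bounded Hamiltonian if no two nonzero orthogonal subspaces are invariant under all its jump operators. The jumps in Eq.~(\ref{spin}) lower the number of excitations, and only the ground state is annihilated by all of them. Every nonzero invariant subspace therefore contains the ground state, and the criterion applies. Both limits $P(\omega,\lambda)$ exist, and Eq.~(\ref{spec}) follows from Eq.~(\ref{final}).

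\end{document}
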